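\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ul}{\underline{\ell}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Cosmic censorship for homogeneous spacetimes]{On strong cosmic censorship for homogeneous vacuum spacetimes in all dimensions}
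\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify the spatially homogeneous vacuum spacetimes with unimodular symmetry group, of any dimension $n+1\ge4$, that admit a $C^2$ extension. We deduce that strong cosmic censorship holds for invariant data on every unimodular homogeneous space outside two explicit families, where it fails. This covers locally homogeneous data on closed manifolds.
\end{abstract}
\maketitle

The vacuum Einstein equations
$$\Ric(\bar g)=0$$
assign to initial data on an $n$-manifold a unique maximal globally hyperbolic development \cite{CG}. This development may sit inside a larger spacetime, as the Taub universe sits inside Taub--NUT space, and the data then do not determine what happens beyond its boundary. Penrose's strong cosmic censorship conjecture asserts that this does not occur for generic data. We use the $C^2$ formulation. A \emph{$C^2$ extension} is an isometric embedding onto a proper open subset of a connected Lorentzian manifold with $C^2$ metric. No field equation or symmetry is required of the extension.

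For spatially homogeneous spacetimes with $n=3$ the conjecture is well understood. Siklos analyzed the analytic homogeneous horizons \cite{Si}. Chru\'sciel and Rendall proved the conjecture for Bianchi IX, and showed that for any closed locally homogeneous Cauchy surface a horizon forces a fourth local Killing field \cite{CR}. Ringstr\"om proved blow-up of the Kretschmann scalar in Bianchi class A \cite{Ri1,Ri2}, and Radermacher treated the non-exceptional models of class B \cite{Ra}. These proofs use the Newman--Penrose formalism or the classification of three-dimensional Lie algebras. For $n>3$, future completeness was studied in \cite{GR,Gu}. Gunara also gave a $C^0$-inextendibility criterion for two-step nilpotent groups and decided extendibility for Heisenberg groups \cite{Gu}. Without symmetry assumptions, a compact non-degenerate Cauchy horizon in a smooth vacuum spacetime carries a Killing field \cite{MI,PR}, but a $C^2$ extension need not contain such a horizon.

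Here we settle the question for all unimodular homogeneous spaces. Let $\Sigma=G/H$ be simply connected and of dimension $n\ge3$. We assume that $G$ acts effectively, that $H$ is compact, and that $\tr\ad X=0$ for all $X$ in the Lie algebra $\f g$. The groups need not be connected, and $G_0$, $H_0$ denote their identity components. Locally homogeneous data on a closed manifold lift to invariant data on such a space, with $G$ unimodular because it contains the deck group as a lattice. Invariant data have the development
$$M=(t_-,t_+)\times\Sigma,\qquad \bar g=-dt^2+g_t,$$
where $g_t$ is a maximal solution of an ODE (see Section 1 and Remark \ref{rem:max}). A \emph{quotient} of $M$ is $\Gamma\backslash M$, where $\Gamma\subset G$ is discrete and acts freely.

Let $\f p$ be the isotropy representation. A \emph{horizon pair} $(\sigma,\f f)$ consists of a $G$-invariant metric $\sigma$ and an $H$-invariant subspace $\f f\subset\f p$ of dimension $k$, of one of two types:
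\begin{enumerate}
\item[(a)] $k=1$, and $\f f$ is spanned by a $G_0$-invariant unit Killing field $L$ of $\sigma$;
\item[(b)] $k\ge2$, $\f g=\f{so}(k,1)\oplus\f g'$, and correspondingly $(\Sigma,\sigma)=\HH^k\times\Sigma'$, where $\HH^k$ has curvature $-1$ and tangent space $\f f$. The factor $\Sigma'$ may be a point.
\end{enumerate}
We write $\sigma_t=t^2\sigma|_{\f f}+\sigma|_{\f f^\perp}$.

\begin{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $M$, or some quotient of $M$, has a $C^2$ extension.
\item[(ii)] One of the endpoints $t_\pm$ is finite, and the curvature tensor of $\bar g$ stays bounded with respect to $dt^2+g_t$ as $t$ approaches it.
\item[(iii)] After translating and possibly reversing time, $t_-=0$ and there is a horizon pair such that, as $t\to0$,
\begin{equation}
|g_t-\sigma_t|_{\sigma_t}+t\,|\dot g_t-\dot\sigma_t|_{\sigma_t}=O(t^2).\tag{$*$}\label{star}
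\end{equation}
\item[(iv)] $M$ has a real analytic vacuum extension.
\end{enumerate}
Moreover, every horizon pair arises from exactly one solution, and for type (a) the field $L$ is Killing for every $g_t$.
\end{main}

Pairs of type (a) are the invariant case of the horizon data of Kr\"oncke and Petersen \cite{KP}, which build on work of Moncrief \cite{Mo}. Type (b) generalizes the Milne universe. If there is no horizon pair, for instance if $G$ is compact and $H_0$ fixes no nonzero vector of $\f p$, then \emph{every} development is inextendible.

Let $\cC$ be the set of $G$-invariant solutions of the vacuum constraints. We call $G/H$ \emph{exceptional} if it has a horizon pair with $\f f=\f p$, or one with $k=1$ and $\f p/\f f$ irreducible under $H$.

\begin{main}
If $G/H$ is not exceptional, then the data for which $M$ or one of its quotients has a $C^2$ extension form a meagre subset of $\cC$. This subset has measure zero in the manifold part of $\cC$. If $G/H$ is exceptional, then $M$ is extendible for a nonempty open set of data.
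\end{main}

Thus strong cosmic censorship holds for left-invariant data on every unimodular Lie group of dimension at least three. It also holds, for example, for $\mathrm{Sp}(m+1)$-invariant data on $S^{4m+3}$. The exceptional spaces are those carrying the Milne universe and the solutions of Schwarzschild or Taub--NUT type, such as $\RR\times S^{n-1}$ and $\mathrm U(m+1)/\mathrm U(m)$. Chru\'sciel and Rendall observed that for $n=3$ the answer depends on the discrete symmetries which the topology forces on the data. Theorem B accounts for these through the components of $H$. We do not treat non-unimodular groups or extensions of lower regularity, and we make no claim about scalar curvature invariants.

As in \cite{Si,CR}, we begin by extending the Killing fields to the boundary of an extension. The main new step replaces the classification of Lie algebras. Unimodularity and the null Raychaudhuri equation together force the second fundamental form of the boundary to be a projection. This projection either vanishes or produces an ideal $\f{so}(k,1)$.

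Section 1 collects the facts we need about invariant tensors and Killing fields. In Section 2 we construct the solution attached to a horizon pair. In Section 3 we show that there are no other extendible solutions, which proves Theorem A. Theorem B is proved in Section 4.

\section{Preliminaries}

We identify $\f g$ with the Lie algebra of action fields on $M$. The Killing form $\sB$ of $\f g$ is negative definite on $\f h$. We take $\f p$ to be the $\sB$-orthogonal complement of $\f h$ and identify it with $T_o\Sigma$, where $o$ is the identity coset. Invariant tensors on $\Sigma$ are then $H$-invariant tensors on $\f p$. The Ricci endomorphism $\ric(g)$ is given by a universal formula, polynomial in $g$ and $g^{-1}$. It consists of terms quadratic in $[\cdot,\cdot]_{\f p}$ and a term linear in $\ad[\cdot,\cdot]_{\f h}|_{\f p}$ (see \cite[Ch.~X]{KN}).

A vector $z\in\f p$ fixed by $H_0$ extends to a complete $G_0$-invariant vector field, which should not be confused with its action field. The map $D_z=\ad z$ preserves $\f p$, and the flow of the invariant field acts on invariant tensors by $\exp(\pm sD_z)$. Hence this field is Killing exactly when $D_z$ is skew. It is always divergence free, by unimodularity. It follows that an invariant symmetric endomorphism $S$ satisfies
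\begin{equation}
\dv S=0\iff \tr(SD_z)=0\ \text{ for all } z\in\f p^H.\label{div}
\end{equation}

Let $\nu=\partial_t$, let $K$ be the shape operator of the slices, and put $\tau=\tr K$. The vacuum equations consist of
\begin{equation}
\dot g=2g(K\cdot,\cdot),\qquad \dot K+\tau K=-\ric(g)\label{evol}
\end{equation}
and the constraints
\begin{equation}
\mathcal N:=\scal(g)+\tau^2-\tr K^2=0,\qquad \dv K=0.\label{constr}
\end{equation}
Let $v=\sqrt{\det g_t}$ in a fixed basis of $\f p$, so that $\dot v=\tau v$. Along any solution of \eqref{evol} we have $\mathcal N=-\dot\tau-\tr K^2$. Moreover $v^2\mathcal N$ and $v\tr(KD_z)$ are constant, because $\frac{d}{dt}\scal=-2\tr(K\ric)$ and $\dv\ric=0$. In vacuum $\dot\tau=-\tr K^2\le-\tau^2/n$, so $v^{1/n}$ is concave. Homogeneous metrics are complete, so the slices are Cauchy hypersurfaces in $M$ and in its quotients.

\subsection{Killing fields}
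For $X\in\f g$ let $A^X=\nabla X$, a skew endomorphism of $TM$. If $R$ is the curvature tensor of $\bar g$, then by Kostant's formulas \cite{Ko}
\begin{gather}
\nabla_wX=A^Xw,\qquad \nabla_wA^X=R(w,X),\label{transport}\\
[X,Y]=A^YX-A^XY,\qquad A^{[X,Y]}=[A^Y,A^X]+R(X,Y).\label{kostant}
\end{gather}
For $x\in M$ let $q_x(X,Y)=\bar g_x(X,Y)$. This is a positive semidefinite form on $\f g$ whose kernel is the isotropy algebra of $x$. Since $\sB$ is invariant and $|\det\Ad|=1$, the polynomial $\det(q_x-\epsilon\sB)$ depends only on $t(x)$. Evaluating it at $(t,o)$ gives, with a constant $c>0$,
\begin{equation}
\det(q_x-\epsilon\sB)=c\,v^2\epsilon^{\dim\f h}+O(\epsilon^{\dim\f h+1}).\label{volume}
\end{equation}
In particular, $v\to0$ along any curve on which $q_x$ converges to a form of rank less than $n$.

\begin{lem}\label{lem:split}
Let $\f s\cong\f{so}(k,1)$, $k\ge2$, be an ideal of $\f g$ whose orbits in $\Sigma$ have dimension $k$. Then $\Sigma=\HH^k\times\Sigma'$, and every $G_0$-invariant metric is a product $a^2g_{\HH}+b$.
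\end{lem}
\begin{proof}
Write $\f g=\f s\oplus\f g'$. By its dimension, $\f s\cap\f h$ is a maximal compact subalgebra $\f{so}(k)$. The projection of $\f h$ to $\f s$ normalizes this subalgebra and hence equals it. So $\f h$ splits, and so does the simply connected space $\Sigma$. The algebra $\f{so}(k)$ acts irreducibly on $T_o\HH^k$ and trivially on $T_o\Sigma'$, so the last claim follows from Schur's lemma.
\end{proof}

\section{Horizon Solutions}

In this section we solve \eqref{evol} with the asymptotics \eqref{star}. This is a Lorentzian relative of the initial value problem at a singular orbit \cite{EW}. Uniqueness is proved without assuming that $L$ is Killing, and the additional symmetry is deduced from it. We use the following classical fact of Briot--Bouquet type.

\begin{lem}\label{lem:fuchs}
Let $F(t,w)$ be analytic near $(0,w_0)$, with $F(0,w_0)=\partial_tF(0,w_0)=0$. Suppose that all eigenvalues of $N=\partial_wF(0,w_0)$ have real part less than $2$. Then $t\dot w=F(t,w)$ has exactly one solution for small $t>0$ with $w=w_0+O(t^2)$. It is analytic at $t=0$, jointly with any parameters on which $F$ and $w_0$ depend analytically.
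\end{lem}
\begin{proof}
Putting $w=w_0+t^2z$ gives $t\dot z=(N-2)z+c+tF_1(t,z)$. Here $c$ is constant, and $F_1$ is holomorphic for $z$ in any given ball if $|t|$ is small. The bounded solutions are the fixed points of
$$z(t)\longmapsto\int_0^1s^{1-N}\big(c+stF_1(st,z(st))\big)\,ds.$$
For small $\epsilon$ this is a contraction of a large ball in the bounded continuous functions on $(0,\epsilon)$. The same holds in the bounded holomorphic functions of $|t|<\epsilon$ and of the parameters.
\end{proof}

\begin{thm}\label{thm:exist}
For each horizon pair there is exactly one solution of \eqref{evol} satisfying \eqref{star}. It satisfies the constraints and has the form
\begin{equation}
g_t=\sigma_0+t^2h(t^2),\qquad h(0)(x,\cdot)=\sigma(x,\cdot)\ \text{ for }x\in\f f,\label{expansion}
\end{equation}
where $h$ is analytic and depends analytically on the pair in analytic families. The spacetime $M$ has an analytic vacuum extension. For type (a), $L$ is Killing for every $g_t$. For type (b), the curvature is bounded as $t\to0$ in the sense of (ii).
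\end{thm}
\begin{proof}
We work with $G_0$-invariant tensors. Let $P$ be the $\sigma$-orthogonal projection onto $\f f$, let $\f b=\ker P$, and write $t^P=tP+I-P$ and $\theta=t\partial_t$. Put
$$\tilde g=g(t^{-P}\cdot,t^{-P}\cdot),\qquad \tilde K=t\,t^PKt^{-P},\qquad \rho(t,\tilde g)=t^2\,t^P\ric(g)\,t^{-P}.$$
Then \eqref{evol} becomes
\begin{equation}\label{rescaled}
\begin{aligned}
\theta\tilde g&=2\tilde g(\tilde K\cdot,\cdot)-\tilde g(P\cdot,\cdot)-\tilde g(\cdot,P\cdot),\\
\theta\tilde K&=\tilde K+[P,\tilde K]-(\tr\tilde K)\tilde K-\rho(t,\tilde g).
\end{aligned}
\end{equation}
This is a system $\theta w=F(t,w)$ for $w=(\tilde g,\theta\tilde g)$. Condition \eqref{star} says that $w=w_0+O(t^2)$ with $w_0=(\sigma,0)$, and at $w_0$ we have $\tilde K=P$.

We check the hypotheses of Lemma \ref{lem:fuchs}. Write a variation of $\tilde g$ at $\sigma$ as $\sigma(S\cdot,\cdot)$. The first equation of \eqref{rescaled} gives $2\,\delta\tilde K=\theta S+[P,S]$. Let $\lambda P$, $S_m$ and $S_{\f b}$ be the $\f f$-block, the mixed block and the $\f b$-block of $S$.

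For type (b) we have $S_m=0$. If $\tilde g=\alpha g_{\HH}+\tilde b$, then $\rho=\alpha^{-1}(1-k)P+t^2\ric(\tilde b)$. So $F$ is analytic and $F(t,w_0)=O(t^2)$. The linearized equations at $t=0$ are
$$\theta^2S_{\f b}+(k-1)\theta S_{\f b}=0,\qquad \theta^2\lambda+(2k-1)\theta\lambda+2(k-1)\lambda=-\theta\tr S_{\f b}.$$
The eigenvalues of $N$ are therefore among $0$, $1-k$, $-1$ and $2-2k$.

For type (a), the map $D=D_L$ is $\sigma$-skew and preserves $\f b$. The endomorphism $\rho$ is obtained by applying the universal formula to $\tilde g$ and the rescaled brackets
$$t\,t^P[t^{-P}x,t^{-P}y]_{\f p},\qquad t^2\ad[t^{-P}x,t^{-P}y]_{\f h}.$$
These are polynomials in $t$, so $F$ is analytic. At $t=0$ the second vanishes and the first is the bracket of $\RR\ltimes_D\RR^{n-1}$. Locally $\sigma_t$ is the canonical variation of a Riemannian submersion with geodesic one-dimensional fibers. Its Ricci curvature is therefore bounded \cite[9.70]{Be}, so $\rho(t,\sigma)=O(t^2)$ and $F(t,w_0)=O(t^2)$.

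For any left-invariant metric on $\RR\ltimes_D\RR^{n-1}$, let $e$ be a unit normal of the ideal and let $C=\ad e|_{\RR^{n-1}}$. The Ricci endomorphism equals $-\frac14\tr(C+C^*)^2$ on $e$ and $\frac12[C,C^*]$ on the ideal. Hence the variation of $\rho(0,\cdot)$ at $\sigma$ is $-\frac12[D,[D,S_{\f b}]]$. The linearized equations are
$$\theta^2S_{\f b}=[D,[D,S_{\f b}]],\qquad\theta^2S_m=S_m,\qquad\theta^2\lambda+\theta\lambda=-\theta\tr S_{\f b}.$$
Since $D$ is skew, the eigenvalues of $N$ are imaginary or equal to $\pm1$.

Lemma \ref{lem:fuchs} now gives existence, uniqueness and analyticity. The metrics $\sigma_t$ are preserved by $H$, by the flow of $L$, and by $t\mapsto-t$. By uniqueness the same is true of $g_t$. Together with \eqref{star} this gives \eqref{expansion}.

In a fixed basis $K=P/t+O(1)$, and $\tr(PD_z)=0$ because $P$ is divergence free for $\sigma$. Also $t^2\mathcal N=\tr\tilde K-\theta\tr\tilde K-\tr\tilde K^2=O(t^2)$. Since $v=O(t)$, the constants $v\tr(KD_z)$ and $v^2\mathcal N$ vanish. Thus the constraints hold.

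It remains to extend $M$. Put $u=t^2$. For type (a), write $g_t=u\alpha\,\omega_t^2+b_t$ with $\omega_t(L)=1$ and $b_t(L,\cdot)=0$. By \eqref{expansion}, $\alpha$, $\omega_t$ and $b_t$ are analytic in $u$, with $\alpha(0)=1$ and $b_0=\sigma_0$. Pulling back by the flow of $L$ for time $\frac12\log u$ replaces $\omega_t$ by $\omega_t+du/2u$. The metric becomes
$$\frac{\alpha-1}{4u}\,du^2+\alpha\,du\,\omega_t+u\alpha\,\omega_t^2+b_t,$$
which is analytic and Lorentzian across $u=0$.

For type (b), write $g_t=u\alpha\,g_{\HH}+b_t$. Identify $(0,\infty)\times\HH^k$ with the future cone in Minkowski space $(\RR^{k,1},\eta)$, so that $u=-\eta(x,x)$. Then
$$\bar g=\alpha\eta+\frac{\alpha-1}{4u}\,du^2+b_t,$$
which is analytic and Lorentzian near $\{0\}\times\Sigma'$. The geodesics $t\mapsto(t,x)$ end on this set, so the curvature is bounded in parallel frames along them. Both extensions are vacuum by analyticity.
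\end{proof}

For type (b), much weaker asymptotics already imply \eqref{star}.

\begin{lem}\label{lem:product}
In the situation of Lemma \ref{lem:split}, let $g_t=a^2g_{\HH}+b_t$ be a vacuum solution with $t_-=0$, and let $\beta$ be the restriction of $K$ to $T\Sigma'$. Suppose that $a\to0$, $\dot a\to1$ and $t|\beta|\to0$ as $t\to0$. Then \eqref{star} holds for a pair of type (b).
\end{lem}
\begin{proof}
For every $\epsilon>0$, the matrices $b_t$ and $b_t^{-1}$ are $O(t^{-\epsilon})$, and hence so is $\ric(b_t)$. Moreover $v=t^{k+o(1)}$ and $v\beta\to0$. Integrating $\frac d{dt}(v\beta)=-v\ric(b_t)$ gives $\beta=O(t^{1-\epsilon})$. So $b_t$ converges to a metric $b_0$, and integrating again gives $\beta=O(t)$. The constraint $\mathcal N=0$ now reads $k(k-1)(\dot a^2-1)/a^2=O(1)$, so $\dot a=1+O(t^2)$. This is \eqref{star} for $\sigma=g_{\HH}+b_0$. The pair is $H$-invariant because $g_t$ is.
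\end{proof}

\section{Extendible Solutions}

Theorem \ref{thm:exist} shows that (iii) implies (iv), and (iv) trivially implies (i). We now prove the two remaining implications of Theorem A.

\begin{thm}\label{thm:bounded}
Condition (ii) implies condition (iii).
\end{thm}
\begin{proof}
Assume that the endpoint is $t_-=0$, and work in a parallel frame along $t\mapsto(t,o)$. By \eqref{transport}, $X(t)$ and $A^X(t)$ are Lipschitz up to $t=0$, and their values at $t=0$ determine $X\in\f g$. Moreover $\dot X=A^X\nu=KX$ and $\ddot X=O(|X|)$.

Let $W=\{X(0):X\in\f g\}\subset\nu^\perp$ and $\f l=\{X:X(0)=0\}$. Then $\f l=\f h\oplus\f f$, where $\f f\subset\f p$ is the kernel of $b=\lim_{t\to0}g_t$. We have $k=\dim\f f\ge1$, since otherwise the solution of \eqref{evol} would continue past $t=0$. For $Y\in\f l$ and $Z\in\f g$, equation \eqref{kostant} gives at $t=0$
\begin{equation}
[Y,Z]=-A^YZ,\qquad A^{[Y,Z]}=[A^Z,A^Y].\label{atzero}
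\end{equation}
So $Y\mapsto-A^Y(0)$ embeds $\f l$ in $\f{so}(W)\oplus\f{so}(W^\perp)$, where $W^\perp\cong\RR^{k,1}$. If $Y\in\f l$ and $A^Y(0)\nu=0$, then $Y(t)\equiv0$, that is, $Y\in\f h$. Hence the image $\f l'$ of $\f l$ in $\f{so}(k,1)$ has an open orbit in $\HH^k$, and is therefore transitive.

Suppose first that $k\ge2$. The algebra $\f l$ acts by skew maps on $\f g/\f l\cong W$ and on the kernel of $\f l\to\f l'$. So $\f l'$ is unimodular. By transitivity it preserves no proper nondegenerate subspace of $\RR^{k,1}$. We claim that it preserves no null line either. If it did, then by transitivity some $Y\in\f l'$ would have a real eigenvalue $\lambda\ne0$ on that line. On the stabilizer of the line, the eigenvalues of $\ad Y$ have real part $\lambda$ on the ideal of null rotations and real part $0$ on the quotient. By unimodularity $\f l'$ would contain no null rotations. It would then commute with the hyperbolic part of $Y$ and preserve a Lorentzian plane, which is impossible.

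Thus $\f l'$ is irreducible. By \cite{DO}, the only irreducible subalgebra of $\f{so}(k,1)$ is $\f{so}(k,1)$ itself. By the Levi decomposition, $\f l$ then contains $\f s=\f{so}(W^\perp)$. This simple algebra acts trivially on $\f g/\f l$ and on $\f l/\f s$, so it is an ideal of $\f g$. Lemma \ref{lem:split} applies. We have $a=|Y(t)|$ for $Y\in\f f$ with $|A^Y(0)\nu|=1$, so $a\to0$ and $\dot a\to1$. Since $\dot g$ is bounded, so is $\beta$. Lemma \ref{lem:product} gives (iii).

Now let $k=1$. Choose $Y\in\f f$ so that $e=A^Y(0)\nu$ is a unit vector. Then $A^Y(0)$ is a boost with eigenvalues $\pm1$ on $W^\perp=\mathrm{span}(\nu,e)$, plus a skew map of $W$. Consider the map sending $Z\in\f g/\f l$ to the off-diagonal part of $A^Z(0)$ with respect to $W^\perp\oplus W$. By \eqref{atzero} it intertwines a skew map with a map whose eigenvalues have real part $\pm1$. Hence it vanishes.

So every $A^Z(0)$ preserves $W^\perp$, and $\dot Z(0)=\omega(Z)e$ for a linear form $\omega$ with $\omega(Y)=1$. Since $\f{so}(1,1)$ is abelian, \eqref{atzero} gives $\omega([Y,Z])=0$. It also shows that $\ad Y$ is skew for $b$. Thus $\ad Y$ is skew for the metric $\sigma=\omega^2+b$. As $H_0$ fixes the line $\f f$ pointwise, $Y$ defines an invariant unit Killing field $L$ of $\sigma$.

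We have $Y(t)=te+O(t^3)$ and $\dot Y(t)=e+O(t^2)$, while $\dot Z(t)=O(t)$ for $Z\in\ker\omega$. Since $\dot g(Z,Z')=2\ip{\dot Z}{Z'}$, it follows that for $Z,Z'\in\ker\omega$
$$\dot g(Y,Y)=2t+O(t^3),\qquad\dot g(Z,Y)=O(t^2),\qquad\dot g(Z,Z')=O(t).$$
Integration gives \eqref{star}. The metric $\sigma$ is $H$-invariant because $g_t$ is.
\end{proof}

\begin{thm}\label{thm:ext}
Condition (i) implies condition (ii).
\end{thm}

The proof takes five lemmas. We first show that part of the boundary is a $C^2$ null hypersurface with nonzero surface gravity. We then compute its second fundamental form, and finally treat the two resulting cases.

Suppose that a quotient $M'$ of $M$, possibly $M$ itself, has a $C^2$ extension. We use the following description of the boundary of a globally hyperbolic spacetime \cite[Section 2, Prop.~2.2]{Sb}. The extension contains a coordinate box $U$ in which $\partial_0$ is timelike, and a Lipschitz graph $\cH=\{x^0=\varphi(x^1,\dots,x^n)\}$. This graph is achronal in $U$ and disjoint from $M'$, and $U^+=\{x^0>\varphi\}$ lies in $M'$. Reversing time if necessary, we take $\partial_0$ to be future directed on $U^+$. Since $U^+$ is simply connected, we may regard it as a subset of $M$. Future timelike curves starting on $\cH$ enter $U^+$, and $t\to t_-$ as they approach $\cH$. We shrink $U$ whenever convenient.

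The system \eqref{transport} is linear, with coefficients continuous on $U^+\cup\cH$. Hence $X$ and $A^X$ are $C^1$ up to $\cH$, and so $X$ is $C^2$ up to $\cH$. Equations \eqref{transport} and \eqref{kostant} persist on $\cH$, and the values of $X$ and $A^X$ at a point of $\cH$ determine $X$. By Whitney's theorem we extend each $X\in\f g$ to a $C^2$ field on $U$. These fields are complete on $M$, so no integral curve passes between $U^+$ and $\cH$. Their local flows therefore preserve both sets.

For $x\in\cH$ put $W_x=\{X(x):X\in\f g\}$ and $\f g_x=\{X:X(x)=0\}$. The metric is positive semidefinite on $W_x$, and $\dim W_x\le n$. Passing to an open subset of $\cH$, we may assume that $\dim W_x$ is constant. We do not yet know that it equals $n$.

\begin{lem}
Every $W_x$ is degenerate, and $t_-$ is finite.
\end{lem}
\begin{proof}
Suppose that some $W_p$ is positive definite. This is an open condition, so by Rademacher's theorem we may assume that $\cH$ has a tangent plane $T$ at $p$. Then $W_p\subset T$. Let $Y\in\f g_p$. On $\cH$ we can write $Y=\sum c_iX_i$, where the vectors $X_i(p)$ form a basis of $W_p$ and $c_i(p)=0$. Differentiating gives $A^YT\subset W_p$.

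So $A^Y$ preserves $W_p^\perp$ and vanishes on its hyperplane $T\cap W_p^\perp$. Being skew, it vanishes on $W_p^\perp$. Let $\gamma$ be a future timelike geodesic from $p$ with $\gamma'(0)\in W_p^\perp$. It is orthogonal to every Killing field, so it has the form $t\mapsto(t,x)$, and $t_-$ is finite. The fields in $\f g_p$ vanish along $\gamma$, so $\f g_p$ is the isotropy algebra of $x$. Hence $g_t$ converges to a positive definite form and $\dot g_t$ converges as $t\to t_-$. This contradicts the maximality of the solution.

Thus $q_x$ has rank less than $n$ on $\cH$, and $v\to0$ by \eqref{volume}. Since $v^{1/n}$ is positive and concave, $t_-$ is finite.
\end{proof}

From now on $t_-=0$.

\begin{lem}\label{lem:kappa}
After shrinking $U$, the set $\cH$ is a $C^2$ null hypersurface. It carries a future null tangent field $\ell$ of class $C^1$ with $\ell(x)\in W_x$. At every $x\in\cH$,
\begin{equation}
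A^X\ell=\ell\ \text{ if }X(x)=\ell(x),\qquad A^Z\ell=\nabla_Z\ell\ \text{ for all }Z\in\f g.\label{kappa}
\end{equation}
\end{lem}
\begin{proof}
Let $\cH$ have a tangent plane $T$ at $p$, and choose $X\in\f g$ with $X(p)$ future null. Since $\cH$ is achronal, $T=X(p)^\perp$. Let $\gamma(s)$ be a future timelike geodesic from $p$. The product $\ip X{\gamma'}$ is a nonzero constant, and $|\ip X{\gamma'}|\le|X|\,dt/ds$. If $d|X|^2$ vanished at $p$, we would get $|X|=O(s)$ and $dt/ds\ge c/s$. This would contradict the finiteness of $t_-$.

So $d|X|^2\ne0$ at $p$. The function $|X|^2$ is nonnegative on $U^+\cup\cH$ and vanishes at $p$, so its differential annihilates $T$. Since $d|X|^2=-2\ip{A^XX}{\cdot}$, we obtain $A^XX=\kappa X$ at $p$ with $\kappa>0$. The same applies to $X+cY$ for all $Y\in\f g_p$ and $c\in\RR$, which forces $A^YX(p)=0$. Hence $\kappa$ depends only on $X(p)$, and does so linearly. Rescale $X$ so that $\kappa=1$.

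Choose $Z_i\in\f g$ whose values at $p$ are orthonormal and, together with $X(p)$, form a basis of $W_p$. Let $V=X-\sum c_iZ_i$ be the component of $X$ orthogonal to all the $Z_i$. This is a $C^2$ field, and $c_i(p)=0$. On $\cH$ it is null, because $W_x$ is degenerate. At $p$ we have $d|V|^2=d|X|^2$, which is nonzero on $\partial_0$. So near $p$ the graph $\cH$ coincides with the $C^2$ hypersurface $\{|V|^2=0\}$. It is achronal and tangent to $V$, hence null.

The argument for $\kappa$ now applies at every $x\in\cH$, to the Killing field $X-\sum c_i(x)Z_i$. It yields a positive $C^1$ function $\kappa$, and $\ell=V/\kappa$ has the first property in \eqref{kappa}. That property characterizes $\ell$, so $\ell$ is invariant under the local flows of $\f g$. This gives the second property.
\end{proof}

We keep $p$, $X$, $Z_i$ and $V$, and evaluate at $p$ unless stated otherwise. Let $E=\ell^\perp/\RR\ell$. On $E$, let $\chi$ be the symmetric map induced by $\nabla\ell$, and let $\Omega$ be the skew map induced by $A^X$.

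Elements of $\f g_p$ annihilate $\ell$ and act on $E$ by skew maps. Let $\f n\subset\f g_p$ be the kernel of this action. For $Y\in\f n$ there is a unique $y\in E$ with
\begin{equation}
A^Yw=\ip yw\,\ell\qquad\text{for }w\in\ell^\perp.\label{nullrot}
\end{equation}
The map $Y\mapsto y$ is injective. Let $E_1$ be its image, and put $d=\dim E_1$.

\begin{lem}\label{lem:grading}
The map $\chi$ is the orthogonal projection onto $E_1$. The eigenvalues of $\ad X$ have real part $-1$, $0$ or $1$, which defines a grading $\f g=\f g^-\oplus\f g^0\oplus\f g^+$. We have $\f g^-=\f n$, and evaluation at $p$ identifies $\f g^+$ with $E_1$.
\end{lem}
\begin{proof}
Along the integral curve of $X$ through $p$ we have $X=\ell=V$ and $\nabla_VV=V$. By invariance, $\tr\chi$ is constant along this curve. Since $\Ric=0$ on $\cH$, the Raychaudhuri equation for the $C^2$ generator $V$ gives
\begin{equation}
\tr\chi^2=\tr\chi.\label{ray}
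\end{equation}
The flow of $Y\in\f n$ fixes $p$ and preserves $\ell$. So $A^Y$ commutes with $w\mapsto\nabla_w\ell$ on $\ell^\perp$. By \eqref{nullrot} and $\nabla_\ell\ell=\ell$, this says that $\ip yw=\ip y{\chi w}$. Thus $\chi$ is the identity on $E_1$.

By \eqref{kostant} and \eqref{kappa}, $\ad X$ preserves the flag $\f n\subset\f g_p\subset\f g_p+\RR X\subset\f g$. On $\f g_p$ it acts by $A^Y\mapsto[A^Y,A^X]$. This is the map $-I-\Omega$ on $\f n\cong E_1$, and it is skew on $\f g_p/\f n\subset\f{so}(E)$. In particular $\Omega$ preserves $E_1$. On $\f g/(\f g_p+\RR X)\cong W_p/\RR\ell$, the map $\ad X$ acts as $\chi-\Omega$.

Differentiating $X-V=\sum c_iZ_i$ at $p$ shows that $\chi-\Omega$ maps all of $E$ into $W_p/\RR\ell$. So its trace on this subspace equals its trace on $E$, which is $\tr\chi$. Unimodularity therefore gives
$$0=\tr\ad X=\tr\chi-d.$$
By \eqref{ray}, $\tr\chi^2=d$, and hence $\chi$ vanishes on $E_1^\perp$. Finally, $\chi-\Omega$ is invertible on $E_1$, so $E_1\subset W_p/\RR\ell$. The statements about the grading can now be read off from the flag.
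\end{proof}

The map $A^X$ has a null eigenvector $\ul$ with eigenvalue $-1$, which we normalize by $\ip\ell\ul=-1$. We have $\f g_p=\f n\oplus\f k$, where $\f k=\f g_p\cap\f g^0$. For $Y\in\f k$, the map $A^Y$ commutes with the hyperbolic part of $A^X$ and annihilates $\ell$. So it also annihilates $\ul$. Let $\gamma(s)$ be the geodesic from $p$ with $\gamma'(0)=\ell+\ul$. Then $\f k$ vanishes along $\gamma$, and both $|X|^2$ and $|V|^2$ equal $2s+O(s^2)$ there.

\begin{lem}\label{lem:dzero}
If $d=0$, then the curvature is bounded as $t\to0$.
\end{lem}
\begin{proof}
Here $\f g_p=\f k$ vanishes along $\gamma$. Hence $\dim\f g_p\le\dim\f h$, and $W_p=\ell^\perp$. Since $\chi=0$, every $A^Z$ preserves $\RR\ell$ by \eqref{kappa}. By \eqref{kostant}, so does $R(y,z)$ for all $y,z\in\ell^\perp$. Combining this with $\Ric(\ell,x)=0$, we find that at $p$
\begin{equation}
\ip{R(\ell,x)y}{z}=0,\qquad\ip{R(\ell,x)\ell}{\ul}=0\qquad\text{for }x,y,z\in\ell^\perp.\label{vanish}
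\end{equation}

Along $\gamma$, orthonormalize the $Z_i$ to obtain vectors $x_i$. Choose a null basis $\ell_s,\ul_s$ of their orthogonal complement, with product $-1$ and with $\ell_0=\ell$. This frame is Lipschitz up to $s=0$. The plane spanned by $\ell_s$ and $\ul_s$ contains $V$ and $\nu$. We have $V=\alpha\ell_s-\alpha'\ul_s$ with $\alpha\to1$ and $\alpha'\sim s$, and hence $\nu=(\alpha\ell_s+\alpha'\ul_s)/|V|$. So the frame $(s^{-1/2}\ell_s,\,s^{1/2}\ul_s,\,x_i)$ is uniformly equivalent to the adapted orthonormal frame $(\nu,\,V/|V|,\,x_i)$.

It therefore suffices to show that the components of $R$ with more entries $\ell_s$ than $\ul_s$ are $O(s)$. Up to the symmetries of $R$, they are of the types listed in \eqref{vanish}. Now $R(\ell_s,x_i)=R(X,Z_i)+O(s)$, and $R(X,Z_i)$ is Lipschitz by \eqref{kostant}. Since these components vanish at $s=0$, they are $O(s)$. The curve $\gamma$ meets every slice with $t$ small, so the lemma follows by homogeneity.
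\end{proof}

\begin{lem}\label{lem:dpos}
If $d\ge1$, then the hypotheses of Lemma \ref{lem:product} hold with $k=d+1$.
\end{lem}
\begin{proof}
We first show that the ideal $\f s=\f g^-\oplus[\f g^-,\f g^+]\oplus\f g^+$ is semisimple. Let $Y\in\f g^-$ and $Z\in\f g^+$ correspond to $y,z\in E_1$. By \eqref{kostant} and \eqref{nullrot},
$$[Z,Y]\in\ip yz X+\f k,$$
and $\f k$ acts on $\f g^\pm\cong E_1$ by skew maps. Let $\delta$ be the derivation that acts on $\f g^-,\f g^0,\f g^+$ by $-1,0,1$. Then
\begin{equation}
\sB(Z,Y)=\tr\big([\delta,\ad Z]\ad Y\big)=\tr\big(\delta\ad[Z,Y]\big)=2d\,\ip yz.\label{pairing}
\end{equation}
The radical of $\f g$ is $\delta$-invariant and $\sB$-orthogonal to $[\f g,\f g]\supset\f g^\pm$. By \eqref{pairing} it lies in $\f g^0$. So it commutes with $\f g^\pm$, and hence with $\f s$. Also $\f s=[\f s,\f s]$, because $[Z,Y]$ acts invertibly on $\f g^\pm$ when $\ip yz\ne0$. A perfect algebra with central radical is semisimple.

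It follows that $\delta=\ad X_0$ for some $X_0\in\f s\cap\f g^0\subset\RR X+\f k$. Taking traces on $\f g^+$ gives $X_0\in X+\f k$. Thus $\f s\cap\f g^0=\RR X_0\oplus(\f k\cap\f s)$. This sum is $\sB$-orthogonal, and $\sB(X_0,X_0)=2d$.

Next we use $\f s$ to find the asymptotics of $K$. Since $\f s$ is an ideal, the characteristic polynomial of $\sB^{-1}q_x|_{\f s}$ depends only on $t(x)$. Its coefficients are $C^2$ up to $\cH$. Along $\gamma$ we have $Y=sA^Y\gamma'(0)+O(s^2)$ and $X_0=X$. Hence, for $Y,Y'\in\f g^-$ and $Z\in\f g^+$,
\begin{equation}\label{gram}
\begin{aligned}
q(X_0,X_0)&=2s+O(s^2),&\qquad q(Y,Z)&=s\ip yz+O(s^2),\\
q(X_0,Z)&=O(s),& q(X_0,Y),\ q(Y,Y')&=O(s^2).
\end{aligned}
\end{equation}
Put $f=\frac{2d}{k}\tr(\sB^{-1}q|_{\f s})$. By \eqref{pairing} and \eqref{gram}, $f=2s+O(s^2)$ along $\gamma$. As $f$ is a function of $t$, it vanishes on $\cH$. So $\nabla f$ is a multiple of $\ell$ on $\cH$. The factor equals $-2$ at $p$, and by invariance it is constant along the generator through $p$.

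At $p$, the self-adjoint endomorphism $-\frac12\nabla\nabla f$ therefore fixes $\ell$ and induces $\chi$ on $E$. By self-adjointness it is the identity on $T_pU/\ell^\perp$. So it has the eigenvalue $1$ with multiplicity $d+2$, and its other eigenvalues are $0$. Also $\dot f^2=-|\nabla f|^2=8s+o(s)$ along $\gamma$, where the dot denotes $d/dt$. Thus $\dot f^2\sim4f$, which gives
$$f\sim t^2,\qquad\dot f\sim2t.$$
In $M$ we have $-\frac12\nabla\nabla f=\frac12\ddot f\oplus\frac12\dot fK$ with respect to $\RR\nu\oplus\nu^\perp$. The eigenvalue $\frac12\ddot f$ tends to $0$ or $1$, and it must be $1$ because $\dot f\sim2t$. We conclude that
\begin{equation}
k\text{ eigenvalues of }tK\text{ tend to }1,\text{ and the others tend to }0.\label{eigen}
\end{equation}

Now let $j$ be the dimension of the orbits of $\f s$. Let $p_j(t)$ be the $j$-th elementary symmetric function of the eigenvalues of $\sB^{-1}q|_{\f s}$. At $(t,o)$ the kernel of $q|_{\f s}$ is $\f s\cap\f h$, on which $\sB$ is definite. So $p_j$ is a nonzero constant times the determinant of $g_t$ on a fixed subspace of $\f p$. By \eqref{eigen}, the logarithmic derivative of this determinant is at most $(2k+o(1))/t$. Hence $|p_j|\ge t^{2k+o(1)}$.

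On the other hand, the automorphism $s^{\delta/2}$ preserves $\sB$. By \eqref{gram}, it transforms $q_{\gamma(s)}|_{\f s}$ into a form all of whose entries are $O(s)$. So $p_j=O(s^j)=O(t^{2j})$, and therefore $j\le k$.

The $k$-dimensional subalgebra $\f a=\RR X_0\oplus\f g^+$ meets $\f h$ trivially, since $\sB\ge0$ on $\f a$. So $j=k$, and $\f a$ is locally transitive on the orbit of $\f s$ through $o$. Since $\f g^+$ is abelian and $\ad X_0$ is the identity on it, every left-invariant metric on the group of $\f a$ has constant negative curvature \cite{Mi}. The algebra $\f s$ acts faithfully on the orbit, because the kernel is an ideal of $\f g$ contained in $\f h$. Thus $\f s\subset\f{so}(k,1)$. The eigenspaces $\f g^\pm$ of $\ad X_0$ have dimension $k-1$, so they are opposite horospherical subalgebras. These generate $\f{so}(k,1)$, and hence $\f s=\f{so}(k,1)$.

By Lemma \ref{lem:split}, $g_t=a^2g_{\HH}+b_t$. On the transvections of $\HH^k$ we have $\sB=2d\,g_{\HH}$, so $f=a^2$. Thus $a\to0$ and $\dot a\to1$. Finally, \eqref{eigen} gives $t|\beta|\to0$.
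\end{proof}

In the case $d\ge1$ the curvature is then bounded, by Lemma \ref{lem:product} and Theorem \ref{thm:exist}. This proves Theorem \ref{thm:ext}, and with it Theorem A.

\begin{rem}\label{rem:max}
The spacetime $M$ is the maximal globally hyperbolic development $\hat M$. Indeed, $G$ acts on $\hat M$. The stabilizer of a point is compact, since it preserves the compact set of points of the initial slice that are causally related to that point. Every point of $\hat M$ lies on a geodesic normal to the initial slice. If $\hat M\ne M$, such a geodesic therefore continues through $t_-$ or $t_+$. The proof of Theorem \ref{thm:bounded} then yields a Killing field which vanishes at that point and acts as a boost there, a contradiction.
\end{rem}

\section{Generic Solutions}

We turn to Theorem B. For a horizon pair $\xi$, let $\Phi(\xi,t)\in\cC$ be the data at time $t$ of the solution from Theorem \ref{thm:exist}. The map $\Phi$ is injective, since a solution determines its past endpoint and, through \eqref{star}, its pair.

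The pairs of type (a) form a semialgebraic set, and those of type (b) form finitely many open cones. So the set of all pairs is a finite union of analytic manifolds, and on each of them $\Phi$ is analytic. For a compact coordinate ball $Q$ in one of these manifolds, put
$$\cE_Q=\{\Phi(\xi,t):\xi\in Q,\ 0<t<t_+(\xi)\}.$$
This set is $\sigma$-compact and invariant under the local flow \eqref{evol} on $\cC$. By Theorem A, the extendible data are the union of countably many sets $\cE_Q$ and their images under $K\mapsto-K$.

\begin{thm}\label{thm:interior}
If $G/H$ is not exceptional, then $\cE_Q$ has empty interior in $\cC$.
\end{thm}

We will keep $g$ fixed and move $K$ within $\cC$ in a direction that horizon solutions cannot follow. In the next two lemmas $\xi$ is fixed and $t$ is small depending on $\xi$. Constants are independent of $t$, and endomorphisms are measured with $g_t$. For type (a), $\f b$ now denotes the $g_t$-orthogonal complement of $L$, and $S_{\f b}$ is the compression of $S$ to $\f b$.

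\begin{lem}\label{lem:tangent}
Let $(\xi',t')\ne0$ be a tangent vector at $(\xi,t)$, and suppose that its image $(g',K')$ under $d\Phi$ has $g'=0$. Then $\xi$ is of type (a), $K'\ne0$, and $|K'_{\f b}|\le Ct|K'|$.
\end{lem}
\begin{proof}
Put $b=\sigma_0$ and $h_0=h(0)$. By \eqref{expansion},
\begin{equation}
0=g'=b'+t^2h_0'+2tt'h_0+O(t^4|\xi'|+t^3|t'|).\label{var}
\end{equation}
For type (b), the pair is parametrized by $b$, and $h_0|_{\f f}=g_{\HH}$ is fixed. The two blocks of \eqref{var} give first $t'=O(t^3|b'|)$ and then $b'=O(t^2|b'|)$. So $(\xi',t')=0$, which was excluded.

For type (a), write $\sigma=\omega^2+b$, where $b(L,\cdot)=0$ and $\omega(L)=1$. Then $|\xi'|$ is comparable to $|b'|+|\omega'|$. We have $b'(L,\cdot)=-b(L',\cdot)$, and so $b'(L,L)=0$. Evaluating \eqref{var} on $(L,L)$ gives
$$t'=-\tfrac12t\,h_0'(L,L)+O(t^3|\xi'|).$$
In particular $\xi'\ne0$, and \eqref{var} gives $b'=O(t^2|\xi'|)$. Hence $|\omega'|$ is comparable to $|\xi'|$, and $L'=-\omega'(L)L+O(t^2|\xi'|)$. Differentiating $h_0(L,\cdot)=\omega$, we obtain
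$$h_0'(L,\cdot)=\omega'+\omega'(L)\,\omega+O(t^2|\xi'|),\qquad t'=-t\,\omega'(L)+O(t^3|\xi'|).$$
The variation of $\frac12\dot g$ is
$$g(K'\cdot,\cdot)=th_0'+t'h_0+O(t^3|\xi'|).$$
This is $O(t|\xi'|)$. Unit vectors in $\f b$ are bounded in $\f p$, so $|K'_{\f b}|\le Ct|\xi'|$. On the other hand, $g(K'L,\cdot)=t\omega'+O(t^3|\xi'|)$ and $|L|_{g_t}\sim t$. Hence $|K'|\ge c|\xi'|$.
\end{proof}

\begin{lem}\label{lem:test}
Let $\xi$ be of type (a), with $\f p/\f f$ reducible. Then there is an invariant $g_t$-symmetric endomorphism $S$ with
$$\dv S=0,\qquad\tr S_{\f b}=0,\qquad|S_{\f b}|=1,\qquad|S|\le C.$$
\end{lem}
\begin{proof}
Let $a=|L|\sim t$, $e=L/a$ and $D=D_L$. By Theorem \ref{thm:exist}, $D$ is skew, so it preserves $\f b$. Decompose $\f b^H=\f z_0\oplus\f z_1$ orthogonally, where $\f z_0=\f b^H\cap\ker D$. Let $\mathcal T$ be the space of invariant traceless symmetric endomorphisms of $\f b$. It is nonzero, since $\f b$ is reducible.

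For $z\in\f z_0$, let $S_z$ be the symmetric part of $(D_z)_{\f b}$. Since $D_ze=0$ and $\tr D_z=0$, we have $S_z\in\mathcal T$. Also $\ip{S_zz}z=0$. We claim that the $S_z$ do not fill $\mathcal T$. Let $r=\dim\f b^H$, and recall that $\dim\f b\ge2$.
\begin{itemize}
\item If $r=0$, there is nothing to prove.
\item If $r=1$, then some element of $\mathcal T$ is nonzero on the line $\f b^H$, whereas every $S_z$ vanishes on it.
\item If $r\ge2$, then $\dim\mathcal T\ge r(r+1)/2-1$, with strict inequality when $\f b\ne\f b^H$. So $\dim\mathcal T>r$ unless $r=\dim\f b=2$.
\item If $r=\dim\f b=2$, we may assume $\f z_0=\f b$. For an orthonormal basis $z_1,z_2$, the conditions $\tr S_{z_i}=0$ give $[z_1,z_2]\perp\f b$. So every $S_z$ vanishes.
\end{itemize}
We can therefore choose a unit $S_0\in\mathcal T$ with $\tr(S_0D_z)=0$ for all $z\in\f z_0$.

For $w\in\f z_1$, put $y=Dw$ and $S=S_0+\ip e\cdot y+\ip y\cdot e$. This endomorphism is invariant, because $H$ acts on $e$ and on $y$ by the same sign. Since $D$ is skew, $\tr(SD)=0$. Let $\omega_t=\ip e\cdot/a$, which is bounded in a fixed basis. For $z\in\f b^H$,
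$$\tr(SD_z)=\tr(S_0D_z)-a^{-1}\ip{Dz}{Dw}+a\,\omega_t([z,Dw]).$$
For $z\in\f z_0$ all three terms vanish; for the last, note that $[z,Dw]=D[z,w]\in\f b$. The metrics induced on $\f b\cong\f p/\f f$ converge as $t\to0$, so $\ip{Dz}{Dw}$ is uniformly positive definite on $\f z_1$. Hence for small $t$ the equations $\tr(SD_z)=0$, $z\in\f z_1$, have a solution $w=O(t)$. By \eqref{div}, $\dv S=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
Suppose that $\cE_Q$ has an interior point. Following the flow backwards, we find $\xi\in Q$ such that $(g,K)=\Phi(\xi,t)$ is an interior point for all small $t$. Fix such a $t$, small enough for what follows. For type (a), take $S$ from Lemma \ref{lem:test}. For type (b), take the parallel projection $S=P$, which is not a multiple of $I$ because $\f f\ne\f p$.

We have $\tau\sim k/t$ and $|K|\le2\tau$. The derivative of $\mathcal N$ in the direction $I$ is $2(n-1)\tau\ne0$. By the implicit function theorem, $\cC$ contains a curve $(g,K_\epsilon)$ with
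$$K_\epsilon=K+\epsilon S+\mu(\epsilon)I,\qquad\mu(0)=0,\qquad|\mu'(0)|\le C|S|.$$
For small $\epsilon$ we can write $(g,K_\epsilon)=\Phi(\xi_\epsilon,t_\epsilon)$ with $\xi_\epsilon\in Q$. The inequality $\dot\tau\le-\tau^2/n$ gives $t_\epsilon\le n/\tr K_\epsilon\le2nt$. So these times lie in an interval on which \eqref{expansion} holds uniformly over $Q$. Along a sequence $\epsilon\to0$, the points $(\xi_\epsilon,t_\epsilon)$ converge. The limit time is positive because $g$ is nondegenerate, and by the injectivity of $\Phi$ the limit is $(\xi,t)$.

The normalized differences $(\xi_\epsilon,t_\epsilon)-(\xi,t)$ subconverge to a tangent vector $(\xi',t')\ne0$. For this vector $g'=0$, and $K'$ is a multiple of $S+\mu'(0)I$. By Lemma \ref{lem:tangent}, $\xi$ is of type (a) and the multiple is nonzero. Since $S_{\f b}$ is traceless,
$$1\le|(S+\mu'(0)I)_{\f b}|\le Ct\,|S+\mu'(0)I|\le C't.$$
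This is false for small $t$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $G/H$ is not exceptional. Each $\cE_Q$ is a countable union of compact sets with empty interior, so the extendible data form a meagre set. As $\cC$ is locally compact, the complement is a dense $G_\delta$. Theorem \ref{thm:interior} also shows that $\Phi$ is nowhere a submersion into the manifold part of $\cC$. By Sard's theorem, its image there has measure zero.

Now suppose that $G/H$ is exceptional. If $\f f=\f p$, then the invariant metrics form a ray and $\cC$ is a curve. So $t\mapsto\Phi(\xi,t)$ has open image. Otherwise $\f p$ is the sum of a line and an irreducible summand of dimension at least two. The invariant metrics then form a two-dimensional cone. The field $L$ is Killing for each of them, so each defines a horizon pair. By \eqref{div}, every invariant $K$ is divergence free. Hence $\cC\cap\{\tau\ne0\}$ is a three-dimensional manifold. For small $t$, the map $\Phi$ is a continuous injection of a three-dimensional manifold into it. By invariance of domain its image is open, and these data are extendible by Theorem \ref{thm:exist}.
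\end{proof}

\begin{thebibliography}{Ri2}
\bibitem[Be]{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem[CG]{CG} Y. Choquet-Bruhat and R. Geroch, \emph{Global aspects of the Cauchy problem in general relativity}, Comm. Math. Phys. 14 (1969), 329--335.
\bibitem[CR]{CR} P. T. Chru\'sciel and A. D. Rendall, \emph{Strong cosmic censorship in vacuum space-times with compact, locally homogeneous Cauchy surfaces}, Ann. Physics 242 (1995), 349--385.
\bibitem[DO]{DO} A. J. Di Scala and C. Olmos, \emph{The geometry of homogeneous submanifolds of hyperbolic space}, Math. Z. 237 (2001), 199--209.
\bibitem[EW]{EW} J.-H. Eschenburg and M. Y. Wang, \emph{The initial value problem for cohomogeneity one Einstein metrics}, J. Geom. Anal. 10 (2000), 109--137.
\bibitem[GR]{GR} A. G\"odeke and A. D. Rendall, \emph{Future geodesic completeness of some spatially homogeneous solutions of the vacuum Einstein equations in higher dimensions}, arXiv:1002.1851.
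\bibitem[Gu]{Gu} B. E. Gunara, \emph{Future completeness, $C^0$-inextendibility and Cauchy horizons in homogeneous Einstein spacetimes}, arXiv:2609.11979.
\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, Vol.~II, Interscience, 1969.
\bibitem[Ko]{Ko} B. Kostant, \emph{Holonomy and the Lie algebra of infinitesimal motions of a Riemannian manifold}, Trans. Amer. Math. Soc. 80 (1955), 528--542.
\bibitem[KP]{KP} K. Kr\"oncke and O. Petersen, \emph{The asymptotic expansion of the spacetime metric at the event horizon}, arXiv:2110.14619.
\bibitem[Mi]{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. 21 (1976), 293--329.
\bibitem[Mo]{Mo} V. Moncrief, \emph{Neighborhoods of Cauchy horizons in cosmological spacetimes with one Killing field}, Ann. Physics 141 (1982), 83--103.
\bibitem[MI]{MI} V. Moncrief and J. Isenberg, \emph{Symmetries of cosmological Cauchy horizons}, Comm. Math. Phys. 89 (1983), 387--413.
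\bibitem[PR]{PR} O. Petersen and I. R\'acz, \emph{Symmetries of vacuum spacetimes with a compact Cauchy horizon of constant non-zero surface gravity}, arXiv:1809.02580.
\bibitem[Ra]{Ra} K. Radermacher, \emph{Strong cosmic censorship in orthogonal Bianchi class B perfect fluids and vacuum models}, arXiv:1612.06278.
\bibitem[Ri1]{Ri1} H. Ringstr\"om, \emph{Curvature blow up in Bianchi VIII and IX vacuum spacetimes}, Classical Quantum Gravity 17 (2000), 713--731.
\bibitem[Ri2]{Ri2} H. Ringstr\"om, \emph{The Bianchi IX attractor}, Ann. Henri Poincar\'e 2 (2001), 405--500.
\bibitem[Sb]{Sb} J. Sbierski, \emph{On the proof of the $C^0$-inextendibility of the Schwarzschild spacetime}, arXiv:1711.11380.
\bibitem[Si]{Si} S. T. C. Siklos, \emph{Occurrence of whimper singularities}, Comm. Math. Phys. 58 (1978), 255--272.
\end{thebibliography}
\end{document}
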